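# Limit laws for the empirical Gromov–Wasserstein cost in general dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the unregularized Gromov–Wasserstein cost between two empirical measures, sampled from compactly supported laws in arbitrary dimension. We attach Kantorovich potentials to each optimal coupling and show that they control the effect of replacing one observation, although the problem is not convex. If one support is a connected domain and all optimal couplings share their potentials, the cost, centered at its mean, is asymptotically Gaussian. This is the case for generic densities. If the optimal coupling is unique only up to isometries, the limit is the minimum of a Gaussian process. For the quadratic cost on a convex domain we describe the limit points without any uniqueness assumption, and we give examples in which none of them is Gaussian.

## 1. Introduction

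Two clouds of points that lie in different spaces can be compared only through their internal distances. For $X_1,\dots,X_n$ in a metric space $\mathcal X$ and $Y_1,\dots,Y_n$ in a metric space $\mathcal Y$, this leads to the quadratic assignment problem [9] of minimizing
$$\frac1{n^2}\sum_{i,j}\big|d_{\mathcal X}(X_i,X_j)^q-d_{\mathcal Y}(Y_{\omega(i)},Y_{\omega(j)})^q\big|^p$$
over permutations $\omega$. Its relaxation to the set $\Pi(P,Q)$ of couplings of two probabilities is the Gromov–Wasserstein (GW) problem [11, 20]:
$$D(P,Q)=\min_{\pi\in\Pi(P,Q)}\iint k(z,z')\,d\pi(z)\,d\pi(z'),\tag{1.1}$$
where $z=(x,y)$ and
$$k(z,z')=\big|d_{\mathcal X}(x,x')^q-d_{\mathcal Y}(y,y')^q\big|^p.\tag{1.2}$$
The GW distance is $D^{1/p}$. The choice $p=q=2$ is called the quadratic cost.

Let $P_n$ and $Q_m$ be the empirical measures of independent samples from $P$ and $Q$. How does $D(P_n,Q_m)$ fluctuate? The size of the error $D(P_n,Q_m)-D(P,Q)$ is fairly well understood. Zhang, Goldfeld, Mroueh and Sriperumbudur [22] showed that, for the quadratic cost, its worst-case order is $n^{-2/d}$ when the smaller of the two dimensions is $d\ge5$. See [8, 12] for unbounded supports and other even exponents.

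Much less is known about its distribution. Rioux, Goldfeld and Kato [14] obtained limit laws for the quadratic cost when at least one of $P,Q$ is finitely supported, and for its entropic regularization. Their argument rests on the functional delta method, as do the results of [7] on minima of families of transportation costs. That method centers at $D(P,Q)$, so it cannot apply once the bias exceeds $n^{-1/2}$. Recent work treats regularized costs [10] or tractable surrogates [19]. To our knowledge, the limit law of the GW cost itself between two continuous distributions in general dimension has remained open.

This paper provides such limit laws, at rate $\sqrt n$ and with centering at the mean.

* For all $p>1$ and $q\ge1$, a CLT holds if one support is a connected domain and all optimal couplings have the same potentials (Theorem 4.1). The latter condition holds for generic densities. On Euclidean domains the limiting variance is then positive exactly when $D(P,Q)>0$ (Corollary 4.2).
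* If the optimal coupling is unique up to isometries, the limit is the centered minimum of an explicit Gaussian process (Corollary 4.4).
* For the quadratic cost, with $P$ having a density bounded below on a convex body, no uniqueness is needed. Every limit point is the minimum of a Gaussian process plus a deterministic function (Theorem 4.3).
* Non-Gaussian behavior occurs already for the uniform law on a ball (Proposition 4.5).

The arguments apply to any continuous symmetric kernel in (1.1) that satisfies the uniqueness condition (U) below.

Our starting point is an idea of del Barrio and Loubes [2], developed further in [3, 16]. For the linear transportation cost, they apply the Efron–Stein inequality to the difference between the cost and the sample mean of the Kantorovich potential. Uniqueness and stability of the potential show that this difference is negligible, and no rate of convergence is needed.

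Two features of the GW problem require new arguments. First, [2] controls the replacement of an observation by keeping the old dual solution, which remains feasible. Problem (1.1) is not convex, and the old potentials give no such bound. We use uniqueness of the potentials to build a primal competitor instead. It reroutes the displaced mass along a chain of *bounded* length, so that the quadratic part of the functional does not contribute. Second, optimal couplings need not be unique, and the fluctuations decide which of them the sample selects. We localize near each one by a penalty that leaves the potentials unchanged, linearize the localized problems, and take their minimum.

We restrict ourselves to compact supports, one of which is connected. Connectedness is used only to verify (U). The questions that remain open are listed at the end of the paper.

## 2. Uniqueness and stability of Gromov–Wasserstein potentials.

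Throughout, $\mathcal X$ and $\mathcal Y$ are compact metric spaces, equal to the supports of $P$ and $Q$. We write $Z=\mathcal X\times\mathcal Y$, and $k$ is a continuous symmetric function on $Z\times Z$. For a signed measure $\sigma$ on $Z$, with total variation norm $\|\sigma\|$, set
$$K(\sigma)=\iint k\,d\sigma\,d\sigma,\qquad c_\sigma(z)=2\int k(z,z')\,d\sigma(z').$$
Then
$$K(\sigma')-K(\sigma)=\int c_\sigma\,d(\sigma'-\sigma)+K(\sigma'-\sigma).\tag{2.1}$$
We metrize weak convergence of probabilities by the bounded Lipschitz distance $\rho$, so that $\rho(\sigma,\sigma')\le\|\sigma-\sigma'\|$. The map $\sigma\mapsto c_\sigma$ is continuous from probabilities into $C(Z)$, and its range is bounded and equicontinuous.

Let $\mathcal O$ be the compact set of minimizers in (1.1). By (2.1), each $\pi\in\mathcal O$ minimizes the linear functional $\sigma\mapsto\int c_\pi\,d\sigma$ on $\Pi(P,Q)$. Kantorovich duality [17, Chapter 1] then gives continuous functions $f,g$ with
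$$f(x)+g(y)\le c_\pi(x,y)\ \text{ on }Z,\qquad\text{with equality on }\operatorname{supp}\pi.$$
We call any such pair a *potential* of $\pi$. Since $\operatorname{supp}\pi$ projects onto both $\mathcal X$ and $\mathcal Y$,
$$f(x)=\min_y\big(c_\pi(x,y)-g(y)\big),\qquad g(y)=\min_x\big(c_\pi(x,y)-f(x)\big).\tag{2.2}$$
Our basic condition is the following.

**(U)** *Each $\pi\in\mathcal O$ has only one potential, up to replacing $(f,g)$ by $(f+a,g-a)$ with $a\in\mathbb R$.*

It does not require $\pi$ to be unique. We verify it by the usual gradient argument; compare [17, Proposition 7.18] and [18].

**Lemma 2.1.** *Let $k$ be as in (1.2), with $p>1$ and $q\ge1$, and let $\mathcal Y$ be arbitrary. Then (U) holds in each of the following cases:*

*(a) $\mathcal X$ is the closure of a bounded connected open subset of $\mathbb R^d$, and $P$ has no atoms;*

*(b) $\mathcal X$ is a closed connected Riemannian manifold, and $P$ has a density.*

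**Proof.** The function $k$ is Lipschitz in $x$, uniformly in the other variables. For fixed $x$ and $P$-almost every $x'$, the function $d_{\mathcal X}(\cdot,x')$ is differentiable at $x$; in case (b) this is because the cut locus of $x$ is a null set. By dominated convergence, $c_\pi(\cdot,y)$ is Lipschitz and differentiable at every interior point.

Let $(f,g)$ and $(\tilde f,\tilde g)$ be potentials of $\pi$. By (2.2), $f$ and $\tilde f$ are Lipschitz. Take an interior point $x$ at which both are differentiable, and choose $y$ with $(x,y)\in\operatorname{supp}\pi$. Both $c_\pi(\cdot,y)-f$ and $c_\pi(\cdot,y)-\tilde f$ are minimal at $x$, so
$$\nabla f(x)=\nabla_xc_\pi(x,y)=\nabla\tilde f(x).\tag{2.3}$$
By Rademacher's theorem and connectedness, $f-\tilde f$ is constant. Now (2.2) determines $g-\tilde g$. $\Box$

We assume (U) from now on. Let $u_\pi=(f_\pi,g_\pi)$ be the potential of $\pi$ with $\int f_\pi\,dP=0$. Then $\int g_\pi\,dQ=2D(P,Q)$. Put
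$$\mathcal F=\{u_\pi:\pi\in\mathcal O\},\qquad\|(f,g)\|=\|f\|_\infty+\|g\|_\infty .$$

**Lemma 2.2.** *The map $\pi\mapsto u_\pi$ is continuous on $\mathcal O$. In particular, $\mathcal F$ is compact.*

**Proof.** By (2.2) and the normalization, $\mathcal F$ is bounded and equicontinuous. Suppose $\pi_j\to\pi$ and $u_{\pi_j}\to(f,g)$. Then $c_\pi-f-g$ is continuous and nonnegative, and its $\pi$-integral vanishes. Hence $(f,g)$ is a normalized potential of $\pi$, and it equals $u_\pi$. $\Box$

For $\pi\in\mathcal O$, define the slack $s(x,y)=c_\pi(x,y)-f_\pi(x)-g_\pi(y)\ge0$. The next lemma gives the primal meaning of (U). Its proof uses the classical chain construction of potentials, which goes back to Rockafellar [15].

**Lemma 2.3.** *For all $y\in\mathcal Y$, $x'\in\mathcal X$ and $\varepsilon>0$, there are $r\ge1$ and points $(x_1,y_1),\dots,(x_r,y_r)$ in $\operatorname{supp}\pi$ such that*
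$$s(x_1,y)+s(x_2,y_1)+\dots+s(x_r,y_{r-1})+s(x',y_r)<\varepsilon.\tag{2.4}$$

**Proof.** Fix $y$, and let $w(x')\ge0$ be the infimum of the left side over all chains. As an infimum of equicontinuous functions, $w$ is continuous. Appending a point to a chain gives
$$w(x)\le w(\bar x)+s(x,\bar y)\qquad\text{for }x\in\mathcal X,\ (\bar x,\bar y)\in\operatorname{supp}\pi.$$
Set $\tilde f=f_\pi+w$ and $\tilde g(\cdot)=\min_x\big(c_\pi(x,\cdot)-\tilde f(x)\big)$. Then $\tilde f+\tilde g\le c_\pi$. For $(\bar x,\bar y)\in\operatorname{supp}\pi$,
$$\tilde g(\bar y)=g_\pi(\bar y)+\min_x\big(s(x,\bar y)-w(x)\big)\ge g_\pi(\bar y)-w(\bar x),$$
so equality holds on $\operatorname{supp}\pi$. Thus $(\tilde f,\tilde g)$ is a potential, and $w$ is constant by (U). Finally, if $(\bar x,y)\in\operatorname{supp}\pi$, the chain consisting of this single point shows that $w(\bar x)=0$. $\Box$

We use these chains to modify any coupling close to $\pi$. The important feature of the next statement is that $M$ does not depend on the size of the modification.

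**Proposition 2.4.** *Let $\pi\in\mathcal O$ and $\varepsilon>0$. There are $M<\infty$, $\eta>0$ and a neighborhood $\mathcal V$ of $\pi$ with the following property. If $\sigma\in\mathcal V$ has marginals $P',Q'$, and $P''$ is a probability with $\|P''-P'\|\le\eta$, then some $\sigma'\in\Pi(P'',Q')$ satisfies*
$$\|\sigma'-\sigma\|\le M\|P''-P'\|,$$
$$\int c_\pi\,d(\sigma'-\sigma)\le\int f_\pi\,d(P''-P')+\varepsilon\|P''-P'\|.$$

**Proof.** Inequality (2.4) survives small displacements of all the points in it. By compactness, there is a finite Borel partition $(E_j)$ of $\mathcal Y\times\mathcal X$, and for each $j$ there are open sets $B_{j,1},\dots,B_{j,r_j}$ meeting $\operatorname{supp}\pi$, such that (2.4) holds whenever $(y,x')\in E_j$ and $(x_l,y_l)\in B_{j,l}$ for all $l$. Let $r^*=\max_jr_j$. Choose $\theta>0$ with $\pi(B_{j,l})>2\theta$ for all $j,l$, and set
$$\mathcal V=\{\sigma:\sigma(B_{j,l})>2\theta\text{ for all }j,l\},\qquad\eta=2\theta/r^*.$$

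We may assume $P''\ne P'$. Write $P''-P'=\beta-\alpha$, where $\alpha$ and $\beta$ are mutually singular positive measures. Both have mass $t=\|P''-P'\|/2\le\theta/r^*$, and $\alpha\le P'$. Put
$$\sigma_\alpha=\frac{d\alpha}{dP'}(x)\,\sigma(dx,dy),\qquad\sigma^\circ=\sigma-\sigma_\alpha.$$
Then $\sigma^\circ\ge0$ and $\sigma^\circ(B_{j,l})>\theta$.

Draw $(x,y)$ from $\sigma_\alpha/t$ and, independently, $x'$ from $\beta/t$. If $(y,x')\in E_j$, set $r=r_j$ and draw $(x_l,y_l)$ from $\sigma^\circ$ conditioned on $B_{j,l}$, for $l=1,\dots,r$. With $y_0=y$ and $x_{r+1}=x'$, define
$$\sigma'=\sigma+t\,E\Big[\sum_{l=0}^r\delta_{(x_{l+1},y_l)}-\delta_{(x,y)}-\sum_{l=1}^r\delta_{(x_l,y_l)}\Big].$$
The subtracted measure is at most $\sigma_\alpha+(tr^*/\theta)\sigma^\circ\le\sigma$, so $\sigma'\ge0$. The sums telescope in each coordinate, so the marginals of $\sigma'$ are $P''$ and $Q'$. Moreover $\|\sigma'-\sigma\|\le2(r^*+1)t$. Finally, $s\ge0$ and (2.4) give
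$$\int c_\pi\,d(\sigma'-\sigma)-\int f_\pi\,d(P''-P')=\int s\,d(\sigma'-\sigma)\le t\varepsilon.\qquad\Box$$

We shall need stability for localized problems as well. A *penalty* is a function on probabilities of the form
$$H(\sigma)=\big(\rho(\sigma,\mathcal C)-\tau\big)_+^2,$$
where $\mathcal C\subset\mathcal O$ is closed and nonempty, and $\tau>0$. The choice $\tau=2$ gives $H=0$. Set
$$D^H(P',Q')=\min_{\Pi(P',Q')}(K+H),\qquad\mathcal O^H=\{\pi\in\mathcal O:H(\pi)=0\}.$$
Then $\mathcal O^H$ is the set of minimizers for the marginals $(P,Q)$. Since $\sqrt H$ is 1-Lipschitz,
$$H(\sigma')-H(\sigma)\le2\sqrt{H(\sigma)}\,\|\sigma'-\sigma\|+\|\sigma'-\sigma\|^2.\tag{2.5}$$

In the notation of the last proof, we can also replace $\sigma_\alpha$ by the product of $\beta/t$ and the second marginal of $\sigma_\alpha$. This changes $\sigma$ by at most $\|P''-P'\|$, and gives the crude bound
$$|D^H(P'',Q')-D^H(P',Q')|\le(2\|k\|_\infty+4)\,\|P''-P'\|.\tag{2.6}$$
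The term $4$ can be dropped when $H=0$. Proposition 2.4, the bound (2.6) and the next theorem all have symmetric versions for the second marginal.

**Theorem 2.5.** *Let $H$ be a penalty.*

*(a) If $P_j\to P$ and $Q_j\to Q$ weakly, and $\sigma_j$ minimizes $K+H$ on $\Pi(P_j,Q_j)$, then every limit point of $(\sigma_j)$ belongs to $\mathcal O^H$.*

*(b) For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $\rho(P',P)+\rho(Q',Q)\le\eta$, then there is $\pi\in\mathcal O^H$ such that*
$$D^H(P'',Q')-D^H(P',Q')\le\int f_\pi\,d(P''-P')+\varepsilon\|P''-P'\|$$
*for all probabilities $P''$ with $\|P''-P'\|\le\eta$.*

**Proof.** (a) Take $\pi^*\in\mathcal O^H$. Glue it to couplings of $P$ with $P_j$, and of $Q$ with $Q_j$, whose mean displacements tend to zero. This gives $\pi_j^*\in\Pi(P_j,Q_j)$ with $\pi_j^*\to\pi^*$. Any limit point $\pi$ of $(\sigma_j)$ belongs to $\Pi(P,Q)$ and satisfies $(K+H)(\pi)\le(K+H)(\pi^*)=D(P,Q)$.

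(b) Suppose that the claim fails for $\eta=1/j$ at $(P_j,Q_j)$. Along a subsequence, minimizers $\sigma_j$ converge to some $\pi\in\mathcal O^H$. Apply Proposition 2.4 to this $\pi$ with $\varepsilon/2$. For large $j$ and any $P''$ with $\delta=\|P''-P_j\|\le1/j$, we obtain $\sigma'\in\Pi(P'',Q_j)$. By (2.1) and (2.5),
$$\begin{aligned}(K+H)(\sigma')-(K+H)(\sigma_j)\le{}&\int f_\pi\,d(P''-P_j)+\frac{\varepsilon\delta}2\\&+\Big(\|c_{\sigma_j}-c_\pi\|_\infty+2\sqrt{H(\sigma_j)}\Big)M\delta\\&+(\|k\|_\infty+1)M^2\delta^2.\end{aligned}$$
The last two terms are $o(\delta)$ as $j\to\infty$, uniformly in $P''$. This is a contradiction. $\Box$

We end the section with two results on the size of $\mathcal F$. For the first, fix probabilities $P_0,Q_0$ with full supports. Let $\mathbb B$ be the separable Banach space of pairs $(a,b)\in C(\mathcal X)\times C(\mathcal Y)$ with $\int a\,dP_0=\int b\,dQ_0=0$. The pairs with $a,b>-1$ form an open set, and they parametrize the marginals $P=(1+a)P_0$ and $Q=(1+b)Q_0$. We call a property *generic* if it fails only on a set that is null for every nondegenerate Gaussian measure on $\mathbb B$. In particular, a generic property holds on a dense set of parameters.

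**Proposition 2.6.** *Suppose that (U) holds for all these marginals. Then, generically, $\mathcal F$ consists of one point.*

**Proof.** By (2.6), $D$ is a Lipschitz function of $(a,b)$. A real Lipschitz function on an open subset of a separable Banach space is generically Gâteaux differentiable [1, 13]. Fix a point of differentiability, some $\pi\in\mathcal O$, and a direction $(a',0)\in\mathbb B$. Proposition 2.4 with $\sigma=\pi$, together with (2.1), gives
$$D(P+ta'P_0,Q)\le D(P,Q)+t\int f_\pi a'\,dP_0+o(|t|)$$
for $t$ of either sign. Hence the derivative in this direction is $\int f_\pi a'\,dP_0$, whichever $\pi$ was chosen. This determines $f_\pi$ up to a constant, and the normalization fixes the constant. The same argument applies to $g_\pi$. $\Box$

Let $J(\delta)$ be the least number of closed $\delta$-balls centered in $\mathcal F$ that cover $\mathcal F$. When $\mathcal F$ is not a single point, we shall use the condition
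$$\int_0^1\sqrt{\log J(\delta)}\,d\delta<\infty.\tag{E}$$
For the quadratic cost it follows from a rough Hölder estimate for potentials. Sharper estimates of this kind, for linear transport, are proved in [6].

**Proposition 2.7.** *Let $\mathcal X\subset\mathbb R^d$ be a convex body on which $P$ has a density bounded below, and let $\mathcal Y\subset\mathbb R^{d'}$. If $k$ is as in (1.2) with $p$ and $q$ even integers, then (U) and (E) hold.*

**Proof.** Lemma 2.1 gives (U). Since $k$ is a polynomial, the costs $c_\pi$ form a bounded subset of a finite-dimensional space. It therefore suffices to prove that, for $\pi,\pi'\in\mathcal O$ and $\delta\in(0,1)$,
$$\|c_\pi-c_{\pi'}\|_\infty\le\delta\quad\Longrightarrow\quad\|u_\pi-u_{\pi'}\|\le C\delta^{1/(2d+2)}.\tag{2.7}$$
Here and below, $C$ depends only on $P$, $Q$ and $k$.

Let $s,s'$ be the slacks of $\pi,\pi'$, and put $f=f_\pi$ and $h=f_{\pi'}-f_\pi$. The functions $f,h,s,s'$ are $C$-Lipschitz in $x$. Since $\pi$ is optimal for the linear cost $c_\pi$,
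$$\int s'\,d\pi=\int c_{\pi'}\,d(\pi-\pi')\le2\delta.$$

Take equally spaced points $x_0,\dots,x_M$ on a segment in $\mathcal X$, with $M\ge2$. The ball of radius $M^{-2}$ about $x_l$ has $P$-measure at least $M^{-2d}/C$. Hence $\operatorname{supp}\pi$ contains a point $(\tilde x_l,y_l)$ with $|\tilde x_l-x_l|\le M^{-2}$ and $s'(\tilde x_l,y_l)\le C\delta M^{2d}$. Consequently,
$$s(x_l,y_l)\le CM^{-2},\qquad s'(x_l,y_l)\le C(M^{-2}+\delta M^{2d}).$$
For fixed $y$, the function $h$ differs by a constant from $(c_{\pi'}-c_\pi+s-s')(\cdot,y)$. Since $s,s'\ge0$,
$$h(x_{l+1})-h(x_l)\le2\delta+s(x_{l+1},y_l)+s'(x_l,y_l).$$
For $1\le l<M$, the bound on the second derivatives of $c_\pi$ gives
$$\begin{aligned}s(x_{l+1},y_l)&\le s(x_{l+1},y_l)+s(x_{l-1},y_l)\\&\le CM^{-2}-\big(f(x_{l+1})-2f(x_l)+f(x_{l-1})\big).\end{aligned}$$
The second differences of $f$ telescope to a quantity of size at most $C/M$. Also $h(x_1)-h(x_0)\le C/M$. Summing over $l$,
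$$h(x_M)-h(x_0)\le C\big(M^{-1}+\delta M^{2d+1}\big).$$
Choose $M=\lceil\delta^{-1/(2d+2)}\rceil$. Since the segment is arbitrary and $\int h\,dP=0$, we get $\|h\|_\infty\le C\delta^{1/(2d+2)}$. By (2.2), $\|g_{\pi'}-g_\pi\|_\infty\le\|h\|_\infty+\delta$. This proves (2.7). $\Box$

## 3. Variance bounds.

Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ be independent samples from $P$ and $Q$. We let $m=m(n)$, with $n/(n+m)\to\lambda\in(0,1)$, and write
$$N=\frac{nm}{n+m},\qquad D_n=D(P_n,Q_m),\qquad T_n=\sqrt N\,(D_n-ED_n).$$
For $u=(f,g)$, put
$$\mathbb G_n(u)=\sqrt N\Big(\int f\,d(P_n-P)+\int g\,d(Q_m-Q)\Big).$$

Let $W$ be a function of independent variables, and let $W_i$ be its value when the $i$th variable is replaced by an independent copy. The Efron–Stein inequality states that $\operatorname{Var}W\le\frac12\sum_iE(W-W_i)^2$. Its extension to higher moments [4, Theorem 2], combined with Minkowski's inequality, gives
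$$\|W-EW\|_{L^r}^2\le C_0\,r\sum_i\|W-W_i\|_{L^r}^2,\qquad r\ge2,\tag{3.1}$$
where $C_0$ is universal.

**Theorem 3.1.** *We have $\operatorname{Var}(D_n)\le8\|k\|_\infty^2/N$, and $(T_n)$ is bounded in $L^r$ for every $r<\infty$.*

**Proof.** By (2.6), replacing one $X_i$ changes $D_n$ by at most $4\|k\|_\infty/n$. Replacing one $Y_j$ changes it by at most $4\|k\|_\infty/m$. Apply the two inequalities above, noting that $1/n+1/m=1/N$. $\Box$

Following [2], we now apply the same inequality to the remainder after linearization.

**Theorem 3.2.** *Let $H$ be a penalty. Let $u\in\mathcal F$ and $\delta\ge0$ be such that $\|u_\pi-u\|\le\delta$ for all $\pi\in\mathcal O^H$. Set*
$$R_n=\sqrt N\big(D^H(P_n,Q_m)-ED^H(P_n,Q_m)\big)-\mathbb G_n(u).$$
*Then, for every $r\ge2$,*
$$\limsup_{n\to\infty}\|R_n\|_{L^r}\le2\delta\sqrt{C_0r}.$$

**Proof.** Write $u=(f,g)$ and
$$W=D^H(P_n,Q_m)-\int f\,dP_n-\int g\,dQ_m,$$
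so that $R_n=\sqrt N(W-EW)$. Let $W'$ be obtained by replacing $X_1$ with an independent copy $X_1'$. This changes $P_n$ by $(\delta_{X_1'}-\delta_{X_1})/n$, a measure of norm at most $2/n$. By (2.6), $n|W'-W|$ is bounded by a constant.

Fix $\varepsilon>0$. With probability tending to one, Theorem 2.5(b) applies at $(P_n,Q_m)$. It gives some $\pi\in\mathcal O^H$ with
$$n(W'-W)\le(f_\pi-f)(X_1')-(f_\pi-f)(X_1)+2\varepsilon\le2\delta+2\varepsilon.$$
The pair $(W,W')$ is exchangeable, so the same bound holds for $n(W-W')$ with probability tending to one. Therefore
$$\limsup_{n\to\infty}\,n\|W-W'\|_{L^r}\le2\delta.$$
The analogous bound, with $m$ in place of $n$, holds for the replacement of $Y_1$. Since $W$ is symmetric in each sample, (3.1) gives the result. $\Box$

We next combine the localized problems. A *symmetry* is a pair of bijective isometries of $\mathcal X$ and $\mathcal Y$ that preserves $P$, $Q$ and $k$. For the kernel (1.2), preservation of $k$ is automatic. Symmetries act isometrically on $\mathcal O$ and on $\mathcal F$, and these actions commute with $\pi\mapsto u_\pi$.

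**Theorem 3.3.** *Assume (U) and (E). There are deterministic functions $b_n:\mathcal F\to[0,\infty)$, invariant under all symmetries, such that*
$$T_n-\inf_{u\in\mathcal F}\big(\mathbb G_n(u)+b_n(u)\big)\to0\quad\text{in probability}.$$

**Proof.** Fix $\delta>0$. By Lemma 2.2, there is $\tau>0$ such that $\|u_\pi-u_{\pi'}\|\le\delta$ whenever $\pi,\pi'\in\mathcal O$ and $\rho(\pi,\pi')\le\tau$. For $u\in\mathcal F$ and $a\in\{\delta,2\delta\}$, let $H_{u,a}$ be the penalty defined by this $\tau$ and the set
$$\mathcal C(u,a)=\{\pi\in\mathcal O:\|u_\pi-u\|\le a\}.$$
Write $D_n^{u,a}=D^{H_{u,a}}(P_n,Q_m)$ and
$$b_n^a(u)=\sqrt N\,\big(ED_n^{u,a}-ED_n\big)\ge0.$$
Symmetries preserve the law of the sample, so $b_n^a$ is invariant. Every $\pi\in\mathcal O^{H_{u,a}}$ satisfies $\|u_\pi-u\|\le3\delta$.

Choose a $\delta$-net $u_1,\dots,u_J$ of $\mathcal F$, with $J=J(\delta)$. Let $R_{j,a}$ be the remainder of Theorem 3.2 for the penalty $H_{u_j,a}$ and the point $u_j$, and put $R^*=\max_{j,a}|R_{j,a}|$. Taking $r=2+\log J$ in that theorem gives
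$$\limsup_{n\to\infty}ER^*\le C\delta\sqrt{2+\log J(\delta)}.\tag{3.2}$$

For each $a$, the sets $\mathcal C(u_j,a)$ cover $\mathcal O$. By Theorem 2.5(a), with probability tending to one, an optimal coupling of $P_n$ and $Q_m$ lies within $\tau$ of $\mathcal O$. One of the penalties $H_{u_j,a}$ then vanishes at that coupling. On this event $D_n=\min_jD_n^{u_j,a}$, that is,
$$T_n=\min_j\big(\mathbb G_n(u_j)+b_n^a(u_j)+R_{j,a}\big),\qquad a\in\{\delta,2\delta\}.\tag{3.3}$$

Let $I_n=\inf_u(\mathbb G_n(u)+b_n^\delta(u))$. Taking $a=\delta$ in (3.3) gives $I_n\le T_n+R^*$.

For the reverse bound, suppose $\|u-u_j\|\le\delta$. Then $\mathcal C(u,\delta)\subset\mathcal C(u_j,2\delta)$, so $H_{u,\delta}\ge H_{u_j,2\delta}$ and $b_n^\delta(u)\ge b_n^{2\delta}(u_j)$. Taking $a=2\delta$ in (3.3) gives
$$I_n\ge T_n-R^*-w_n(\delta),$$
where $w_n(\delta)$ is the supremum of $|\mathbb G_n(u)-\mathbb G_n(v)|$ over $u,v\in\mathcal F$ with $\|u-v\|\le\delta$.

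By Hoeffding's inequality, $\mathbb G_n$ has sub-Gaussian increments for the norm $\|\cdot\|$, uniformly in $n$. Dudley's entropy bound [21, Section 2.2] and (E) give
$$\lim_{\delta\to0}\ \sup_nEw_n(\delta)=0.\tag{3.4}$$
Condition (E) also makes the right side of (3.2) tend to zero with $\delta$. We may therefore take $b_n=b_n^{\delta_n}$, with $\delta_n\to0$ sufficiently slowly. $\Box$

## 4. Limit laws for the empirical Gromov–Wasserstein cost

Let $G$ be the centered Gaussian process, linear in $u=(f,g)$, with variance
$$v(u)=(1-\lambda)\operatorname{Var}_P(f)+\lambda\operatorname{Var}_Q(g).$$
The finite-dimensional distributions of $\mathbb G_n$ converge to those of $G$.

**Theorem 4.1 (Central limit theorem).** *Assume (U), and suppose that all optimal couplings have the same potential $u$. Then $T_n-\mathbb G_n(u)\to0$ in every $L^r$. In particular,*
$$\frac{nm}{n+m}\operatorname{Var}\big(D(P_n,Q_m)\big)\to v(u),$$
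*and*
$$\sqrt{\frac{nm}{n+m}}\,\big(D(P_n,Q_m)-ED(P_n,Q_m)\big)\to\mathcal N\big(0,v(u)\big)$$
*in distribution.*

**Proof.** Apply Theorem 3.2 with $H=0$ and $\delta=0$, and then the classical CLT. $\Box$

**Corollary 4.2.** *Let $k$ be as in (1.2), with $p>1$ and $q\ge1$. Let $\mathcal X\subset\mathbb R^d$ and $\mathcal Y\subset\mathbb R^{d'}$ be closures of bounded connected open sets with Lebesgue-null boundaries. Suppose that $P$ and $Q$ have positive continuous densities.*

*The conclusions of Theorem 4.1 hold whenever the optimal coupling is unique, and they hold for generic pairs of densities. In both cases $v(u)>0$ if and only if $D(P,Q)>0$.*

**Proof.** The first assertion follows from Lemma 2.1 and Proposition 2.6, with $P_0,Q_0$ the uniform laws. Now fix $\pi\in\mathcal O$.

If $D(P,Q)=0$, then $c_\pi\ge0$ and $\int c_\pi\,d\pi=0$. So $(0,0)$ is a potential, and $v(u)=0$.

Conversely, suppose $v(u)=0$. Then $f_\pi$ and $g_\pi$ are constant, so $c_\pi$ attains its minimum over $Z$ at every point of $\operatorname{supp}\pi$. Since $\pi$-almost every point is interior to $Z$, we have $\nabla c_\pi=0$ $\pi$-almost everywhere. The kernel is homogeneous of degree $pq$, and it is differentiable wherever $x\ne x'$ and $y\ne y'$. Euler's identity and the symmetry of $k$ give
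$$0=\int z\cdot\nabla c_\pi(z)\,d\pi=\iint\big(z\cdot\nabla_zk+z'\cdot\nabla_{z'}k\big)\,d\pi\,d\pi=pq\,D(P,Q).\qquad\Box$$

We turn to the case of several potentials. Under (E), the bound (3.4) shows that $\mathbb G_n$ converges in distribution in $C(\mathcal F)$ to a continuous version of $G$.

**Theorem 4.3.** *Assume (U) and (E). In particular, these hold for the quadratic cost in the setting of Proposition 2.7.*

*(a) Every subsequence of $(T_n)$ has a further subsequence that converges, in distribution and with all moments, to a centered variable of the form*
$$\Phi=\min_{u\in\mathcal F}\big(G(u)+b(u)\big).$$
*Here $b:\mathcal F\to[0,\infty]$ is deterministic, lower semicontinuous, not identically infinite, and invariant under all symmetries.*

*(b) The variable $\Phi$ is Gaussian, possibly degenerate, if and only if $b$ is finite at exactly one point.*

**Proof.** (a) For $h\in C(\mathcal F)$, put $\Psi_n(h)=\inf(h+b_n)$, with $b_n$ from Theorem 3.3. These maps are 1-Lipschitz. Both $(T_n)$ and $(\mathbb G_n)$ are tight, so $\inf b_n$ is bounded.

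On a compact metric space, any sequence of functions has a $\Gamma$-convergent subsequence. Its limit is lower semicontinuous, and infima converge after adding any continuous function [5, Chapters 6–8]. Along such a subsequence, with limit $b$, we have $\Psi_n(h)\to\min(h+b)$ for every $h$. The limit $b$ is invariant because symmetries act isometrically.

By the Lipschitz bound, the convergence of $\Psi_n$ is uniform on compact subsets of $C(\mathcal F)$. Hence $\Psi_n(\mathbb G_n)\to\Phi$ in distribution, and so does $T_n$. Theorem 3.1 gives convergence of moments, and in particular $E\Phi=0$.

(b) Let $B=\{b<\infty\}$. If $B$ is a single point, $\Phi$ is clearly Gaussian.

For the converse, let $v^*=\sup_Bv$, and let $\Phi=\sum_{j\ge1}\Phi_j$ be the Wiener chaos expansion. By separability, $\Phi$ is the decreasing limit of minima over finite subsets of $B$. Each such minimum is a $\sqrt{v^*}$-Lipschitz function of a standard Gaussian vector. Expanding its Dirichlet energy in chaoses and passing to the limit gives
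$$\sum_{j\ge1}j\,E\Phi_j^2\le v^*.$$
Suppose that $\Phi$ is Gaussian. For $u\in B$ we have $\Phi\le G(u)+b(u)$, and comparing lower tails gives $\operatorname{Var}\Phi\ge v(u)$. Thus $\sum_jE\Phi_j^2\ge v^*$, which forces $\Phi=\Phi_1$.

For each $u\in B$, the variable $\Phi_1-G(u)$ is now a centered Gaussian that is bounded above. It therefore vanishes. Hence $v(u-u')=0$ for all $u,u'\in B$. Continuity, full supports and our normalization give $u=u'$. $\Box$

**Corollary 4.4.** *Let $k$ be as in (1.2), with $p>1$ and $q\ge1$. Let $(\mathcal X,P)$ be as in Lemma 2.1(a), and let $\mathcal Y\subset\mathbb R^{d'}$. If the optimal coupling is unique up to symmetries, then*
$$T_n\to\min_{u\in\mathcal F}G(u)-E\min_{u\in\mathcal F}G(u)$$
*in distribution and with all moments. The limit is Gaussian if and only if the potential is fixed by all symmetries.*

**Proof.** The set $\mathcal F$ is the orbit of a single pair of Lipschitz functions. Isometries of $\mathcal X$ and $\mathcal Y$ are restrictions of affine maps from a bounded finite-dimensional family. Hence $J(\delta)$ grows at most polynomially in $1/\delta$, and (E) holds. In Theorem 4.3, invariance makes $b$ constant, and $E\Phi=0$ determines the constant. So all subsequential limits coincide. $\Box$

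Symmetry can rule out a Gaussian limit even when the optimal couplings are not known.

**Proposition 4.5.** *Let $p=q=2$, and let $P$ be uniform on the unit ball of $\mathbb R^d$. Let $Q\ne\delta_0$ be compactly supported in $\mathbb R^{d'}$, with $d'\le d-2$, and invariant under $y\mapsto-y$. Then no subsequence of $(T_n)$ has a Gaussian or degenerate limit.*

**Proof.** Proposition 2.7 and Theorem 4.3 apply. A Gaussian or degenerate limit would give some $\pi\in\mathcal O$ whose potential is fixed by all rotations of $\mathbb R^d$. Then $f_\pi$ is radial.

Put $A=\int xy^\top d\pi$ and $\xi=\int x|y|^2\,d\pi$. Both marginals are centered. Expanding the kernel, we get
$$K(\pi)=\text{const}-4\int|x|^2|y|^2\,d\pi-8\|A\|_F^2,\tag{4.1}$$
$$c_\pi(x,y)=\phi(|x|^2,y)+8\,x\cdot(\xi-2Ay),$$
where the constant depends only on $P$ and $Q$, and $\phi$ is a polynomial.

By (2.3), $\xi-2Ay$ is parallel to $x$ for $\pi$-almost every $(x,y)$. This vector lies in a fixed linear subspace of dimension at most $d'+1<d$, and $P$ gives that subspace no mass. Hence $2Ay=\xi$ almost surely. Since $y$ is centered, $Ay=0$ almost surely. Thus $AA^\top=\int(Ay)x^\top d\pi=0$, and $A=0$.

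We now construct a better coupling. Let $(X,Y)$ have law $\pi$. We may assume that the first coordinate $Y^{(1)}$ is not almost surely zero. Set $Y^+=Y$ if $Y^{(1)}\ge0$, and $Y^+=-Y$ otherwise. Independently, take a uniform sign $\epsilon$ and a uniform point $\Theta$ on the hemisphere $\{|\theta|=1,\ \theta^{(1)}>0\}$.

The pair $(\epsilon|X|\Theta,\ \epsilon Y^+)$ is a coupling of $P$ and $Q$. It has the same value of $\int|x|^2|y|^2$ as $\pi$. The first entry of its matrix $A$ equals $E\big(|X||Y^{(1)}|\big)\,E\Theta^{(1)}$, which is positive. By (4.1) its cost is strictly smaller than that of $\pi$, a contradiction. $\Box$

**Remark 4.6.** If $D(P,Q)>0$, the results pass to the GW distance itself. Indeed, $ED_n\to D(P,Q)$ by Theorem 2.5(a), and so
$$\sqrt N\big(D_n^{1/p}-(ED_n)^{1/p}\big)=\tfrac1p\,D(P,Q)^{1/p-1}\,T_n+o_P(1).$$

The variance in Theorem 4.1 can also be estimated from the data. Let $\sigma_n$ be an optimal empirical coupling. Take a normalized dual solution for the linear cost $c_{\sigma_n}$, extended to $\mathcal X$ and $\mathcal Y$ by the transforms (2.2). By Theorem 2.5(a) and the argument of Lemma 2.2, it converges uniformly to $u$. Its two sample variances therefore give a consistent estimator of $v(u)$.

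We close with what is not proved here. As in [2], the centering is the mean, and the rates in [22] show that it cannot in general be replaced by $D(P,Q)$ when both dimensions are at least five. When $\mathcal F$ contains several orbits, the function $b$ in Theorem 4.3 records the differences between their biases, and we do not know whether it can depend on the subsequence. Finally, if $D(P,Q)=0$, all potentials vanish and Theorem 4.1 gives only $T_n\to0$. A nondegenerate limit in that case must have a smaller scale, which these arguments do not identify.
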